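\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill $\Box$}
\def\cz{\mathbb C}
\def\gz{\mathbb Z}
\def\pr{\mathbb P}
\def\s{\subset}
\def\se{\setminus}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\Conf{{\rm Conf}}
\def\noin{\noindent}
\def\vs{\bigskip}
\def\ms{\medskip}

\begin{document}

\title{The fundamental group of the complement of a maximal cuspidal plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin Let $C\s\pr^2$ be an irreducible immersed curve of degree $d\ge3$ and genus $g$ whose dual $C^*$ has only nodes and cusps. We determine the group $G=\pi_1(\pr^{2*}\se C^*)$ for all $d$ and $g$. If $C$ has at least one singular point, then $G$ is the kernel of the map from the $d$--string braid group of the normalization of $C$ to its first homology group. This was known for $g\le d-4$. For smooth curves of degree $d\ge4$ the statement is false, and we give a presentation of $G$ instead. It is also false for a nodal sextic whose dual has worse singularities. The proof enlarges $C$ by one line at a time. A single node of $C$ makes the collinear points cut out by this line behave like generic ones.
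\end{abstract}

\section*{Introduction}

\noin The duals of nodal curves are among the oldest examples of irreducible plane curves with a non--abelian fundamental group of the complement [Zar, DoLib]. Let $C\s\pr^2$ be an irreducible complex curve of degree $d\ge3$ and geometric genus $g$. Suppose that it is {\it immersed}, i.e. all its local branches are smooth, and put $G(C)=\pi_1(\pr^{2*}\se C^*)$. Dethloff, Orevkov and Zaidenberg [DeOrZa, Theorem 0.2] proved that $G(C)$ contains a non--abelian free subgroup unless $C$ is a nodal cubic. Here we compute $G(C)$ whenever $C^*$ is {\it maximal cuspidal}, i.e. has only ordinary nodes and cusps. This is the case for a generic immersed curve of any degree and genus [DeOrZa, 2.9].

\vs

\noin {\bf 0.1. Definition.} Let $F$ be a connected oriented surface, $\Conf_n(F)$ the space of its $n$--point subsets, and $B_n(F)=\pi_1(\Conf_n(F))$. The {\it simple braid group} $SB_n(F)$ is the kernel of the homomorphism $B_n(F)\to H_1(F,\gz)$ which adds up the strings.

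\vs

Let $M$ be the normalization of $C$. A line $\ell\notin C^*$ cuts out $d$ distinct points on $M$, and a meridian of $C^*$ induces a half twist of these points. This defines a homomorphism
$$\rho: G(C)\to SB_d(M)\,.$$

\noin {\bf 0.2. Theorem.} {\it Let $C\s\pr^2$ be an irreducible immersed curve of degree $d\ge3$.

\noin a) The homomorphism $\rho$ is onto.

\noin b) Suppose that $C^*$ is maximal cuspidal. If $C$ is singular, or if $d=3$, then $\rho$ is an isomorphism.

\noin c) If $C$ is smooth and $d\ge4$, then ${\rm Ker}\,\rho$ maps onto a non--abelian free group. If, moreover, $C^*$ is maximal cuspidal, then $G(C)$ has the presentation given in Theorem 5.2.}

\vs

Part ($b$) goes back to Zariski for $g\le1$. Dolgachev and Libgober [DoLib] and Kaneko [Ka] treated $d\ge 2g-1$, by an argument whose gap is pointed out in [DeOrZa, Sect. 4]. Complete proofs for large $d$ are in [KuShi, Shi1]. The best result we know of is Shimada's [Shi2], which gives ($b$) for $g\le d-4$; see [Sa] for a recent account. Theorem 0.2 extends this linear range to all $g<{d-1\choose 2}$, and shows that for $d\ge4$ the one remaining value of $g$ is an exception.

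We do not determine ${\rm Ker}\,\rho$ when $C^*$ has worse singularities. Example 5.4 shows that it can then be non--trivial even for a rational nodal curve, so the assumption on $C^*$ in ($b$) cannot be dropped.

Part ($a$) is easy, and the pencil argument behind it appears for smooth curves in [BaSa, Sect. 7] and [LiLiSu, Sect. 9.1]. It already strengthens the theorem of [DeOrZa]: {\it unless $C$ is a nodal cubic, a finite index subgroup of $G(C)$ maps onto a non--abelian free group.} Indeed, consider the pure braids in $SB_d(M)$, with strings $q_1,\dots,q_d$. For $g\ge2$ they map onto $\pi_1(M)$ via $q_1$, and for $g=1$ onto $\pi_1(M\se\{0\})$ via $q_1-q_2$, since the last string can cancel any homology class. For $g=0$ and $d\ge4$ use a cross--ratio.

The role of the singular point can be seen as follows. If $C$ is smooth, then the $d$ points of $\ell\cap C$ are distinct not only on $M$ but also on $\ell$. Their motion on $\ell$ is a second monodromy, and it does not factor through $\rho$. One node destroys this second monodromy, and ($b$) says that nothing else is left in the kernel.

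\ms

The plan is as follows. In Section 1 we describe how $SB_n(F)$ changes when an arc is attached to $F$. In Section 2 we puncture $C$, and use a node to pass from generic to collinear punctures (Proposition 2.4). Section 3 contains the local study of the dual of a smoothed curve $C\cup L$, where $L$ is a line. It follows the idea of regeneration of Moishezon and Teicher [MoTe]; an induction by smoothing reducible curves is also used, for a different monodromy, in [BaSa]. Parts ($a$) and ($b$) are proved in Section 4, and ($c$) in Section 5.

\section{Simple braid groups}

\noin {\bf 1.1. Generalities}

\ms

\noin Surfaces are connected, oriented and of finite type, and we do not distinguish between punctures and boundary circles. The points of the base configuration are called {\it marked}. An {\it arc} is an embedded path which joins two distinct marked points and avoids the others. The same letter denotes the positive half twist along it. The braid group permutes the isotopy classes of arcs transitively, and on half twists this action is conjugation. Disjoint arcs commute. Two arcs $x,y$ are {\it adjacent} if they meet in just one common end; then they {\it braid}, i.e. $xyx=yxy$. For $n\ge2$ the arcs generate $SB_n(F)$, because the symmetric power $S^nF$ has fundamental group $H_1(F)$.

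Suppose that $\partial F\neq\emptyset$, and write $B_n=B_n(F)$, $SB_n=SB_n(F)$. Fix an embedded oriented segment $\gamma\s F$ with both ends on $\partial F$. The configurations on $\gamma$ form a contractible set, which serves as the base point for every $n$. Let $\sigma_1,\dots,\sigma_{n-1}$ be the consecutive arcs on $\gamma$. Adding a point near the initial resp. terminal end of $\gamma$ gives homomorphisms $\iota_-,\iota_+:B_{n-1}\to B_n$. They satisfy $\iota_+\iota_-=\iota_-\iota_+$, $\iota_+\sigma_i=\sigma_i$ and $\iota_-\sigma_i=\sigma_{i+1}$. The group $\pi=B_1$ maps to every $B_n$ by a power of $\iota_+$.

We use the following presentation ([BeGo]; see also [QiZh, Sect. 2.1]). The group $B_n$ is generated by $\pi$ and the $\sigma_i$. The relations are those of Artin, the relations $[\pi,\sigma_i]=1$ for $i\ge2$, and a list, independent of $n\ge2$, which involves only $\pi$ and $\sigma_1$. Hence for $n\ge3$
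\begin{equation}\label{B}
B_n=\langle\, B_{n-1},\,x\mid [x,\iota_+B_{n-2}]=1,\ \ x \mbox{ braids with }\sigma_{n-2}\,\rangle,
\end{equation}
where $B_{n-1}$ is mapped by $\iota_+$ and $x=\sigma_{n-1}$.

\vs

\noin {\bf 1.2. Lemma.} {\it For $n\ge3$ the group $SB_n$ is generated by $\iota_+SB_{n-1}$ and $\sigma_{n-1}$. For $n\ge4$ the presentation (\ref{B}) holds with $SB$ in place of $B$.}

\vs

\noin {\it Proof.} The subgroup generated by $\iota_+SB_{n-1}$ and $\sigma_{n-1}$ contains all the $\sigma_i$ and is normalized by $\pi$. So it is normal, and equals $SB_n$.

Let $n\ge4$, and let $\Ga$ be the group with the asserted presentation. Let $\pi$ act on $\Ga$ by conjugating $SB_{n-1}$ and fixing $x$. This respects the relations, since $\pi$ commutes with $\sigma_{n-2}$. An element $c\in[\pi,\pi]$ lies in $\iota_+SB_{n-2}$, and so acts by the corresponding inner automorphism. Therefore the pairs $(c^{-1},c)$ form a normal subgroup of $\Ga\rtimes\pi$ which meets $\Ga$ trivially. Let $\hat\Ga$ be the quotient. The same construction applied to $SB_{n-1}$ gives $B_{n-1}$, so $B_{n-1}$ maps to $\hat\Ga$. By (\ref{B}) this map extends to $B_n$. The composition $\Ga\to B_n\to\hat\Ga$ is the natural inclusion, and hence $\Ga\to SB_n$ is injective. \qed

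\vs

Let $F'$ be obtained from $F$ by attaching a band at the two ends of $\gamma$. The core of the band closes $\gamma$ up to a circle $\bar\gamma$. Let $z\s\bar\gamma$ be the arc which passes through the band.

\vs

\noin {\bf 1.3. Lemma.} {\it For $n\ge3$ the group $SB_n(F')$ is generated by $SB_n$ and $z$. For $n\ge4$}
$$SB_n(F')=\langle\, SB_n,\,z\mid [z,\iota_+\iota_-SB_{n-2}]=1,\ \ z\mbox{ braids with }\sigma_1\mbox{ and with }\sigma_{n-1}\,\rangle .$$

\noin {\it Proof.} Let $r\in B_n(F')$ be the rotation along $\bar\gamma$ by one step, in the direction for which $r\sigma_{n-1}r^{-1}=z$. The subgroup $\hat B=SB_n(F')\rtimes\langle r\rangle$ defines a covering of $\Conf_n(F')$ with deck group $H_1(F)$. Stratify $\Conf_n(F')$ by the number $j$ of points on a segment which cuts across the band. The $j$--th stratum is $\Conf_j(\mathbb R)\times\Conf_{n-j}(F)$, of real codimension $j$. For $j<n$ its preimage in the covering is connected and has fundamental group $SB_{n-j}$.

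We apply van Kampen's theorem. The stratum $j=1$ is two--sided and gives an HNN extension with stable letter $r$. The stratum $j=2$ gives one more relation, which compares the two orders in which two points can cross the cut. The other strata do not affect $\pi_1$. Thus for $n\ge3$
\begin{equation}\label{hat}
\hat B=\langle\, SB_n,\,r\mid r\,\iota_+(\beta)\,r^{-1}=\iota_-(\beta)\ \ (\beta\in SB_{n-1}),\ \ r^2\sigma_{n-1}r^{-2}=\sigma_1\,\rangle .
\end{equation}
By Lemma 1.2 and its mirror image, each of the two triples
\begin{equation}\label{tr}
(\iota_+SB_{n-1},\ \sigma_{n-1},\ z),\qquad(\iota_-SB_{n-1},\ z,\ \sigma_1)
\end{equation}
generates the subgroup $\langle SB_n,z\rangle$. Conjugation by $r$ takes the first triple to the second. So this subgroup is normal in $\hat B$, and equals $SB_n(F')$.

Let $n\ge4$, and let $\Ga$ be the group with the asserted presentation. Consider the group generated by $SB_{n-1},x,y$ with the relations
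$$[x,\iota_+SB_{n-2}]=[y,\iota_-SB_{n-2}]=1$$
and the braid relations for the pairs $(x,\sigma_{n-2})$, $(y,\sigma_1)$, $(x,y)$. By Lemma 1.2, each triple in (\ref{tr}) identifies this group with $\Ga$. Hence an automorphism $\tau$ of $\Ga$ takes the first triple to the second. By (\ref{hat}) there is a homomorphism $\hat B\to\Ga\rtimes_\tau\gz$. Its composition with $\Ga\to\hat B$ is the natural inclusion, so $\Ga\to SB_n(F')$ is injective. \qed

\vs

For a disc $F$ this is the description of the annular braid group in [KePe]. The next proposition is a coordinate--free relative of the presentations of Qiu and Zhou [QiZh].

\vs

\noin {\bf 1.4. Proposition.} {\it Let a surface $F'$ with $n$ marked points be a regular neighborhood of $F\cup z$. Here $F$ is a subsurface which contains all the marked points except possibly one end of the arc $z$, and $z\cap F$ consists of one or two end segments of $z$.

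\noin a) For $n\ge3$ the group $SB_n(F')$ is generated by $z$ and the simple braid group $SB(F)$ of the marked points of $F$.

\noin b) For $n\ge4$ a homomorphism $\phi:SB(F)\to\Ga$ extends to $SB_n(F')$ with $z\mapsto\zeta$, provided that

(i) $\zeta$ commutes with the image of $SB_{n-2}(F\se z)$, and

(ii) for each end $q\in F$ of $z$ there is an arc $s\s F$, adjacent to $z$ at $q$, such that $\zeta$ braids with $\phi(s)$.}

\vs

\noin {\it Proof.} Choose $\gamma\s F$ so that it contains $z\cap F$ and all the marked points of $F$. Apply Lemma 1.2 if one end of $z$ lies in $F$, and Lemma 1.3 if both do. It only remains to see that, given (i), the choice of $s$ in (ii) is immaterial. An arc $s$ as in (ii) is a path from a fixed boundary point of the slit surface $F\se z$ to one of its marked points. The group $B_{n-2}(F\se z)$ permutes such paths transitively, as one sees by sliding the marked point along the path. The stabilizer contains the braids on the other $n-3\ge1$ points, and so maps onto $H_1(F\se z)$. Hence $SB_{n-2}(F\se z)$ is transitive, too. \qed

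\vs

A {\it spine} of a surface is an embedded graph of which the surface is a regular neighborhood, and whose vertices and edges are the marked points and some arcs. By ($a$) and induction, starting with a spanning tree, {\it for $n\ge3$ the edges of a spine generate the simple braid group.}

\vs

\noin {\bf 1.5. Lemma.} {\it Let $\varphi:M\to\pr^1$ be a connected branched covering of degree $n\ge3$, unramified over $\infty$, whose singular fibres have $n-1$ points each. Let $\Si\s M$ be a finite set which misses the singular fibres and meets each fibre over $\cz$ at most once. Then the monodromies of all the meridians of the branch points in $\cz\se\varphi(\Si)$ generate $SB_n(M\se\Si)$.}

\vs

\noin {\it Proof.} These monodromies are arcs. Let $\Ga$ be the group they generate. Take a disc in $\cz\se\varphi(\Si)$ which contains the branch points and has the base point near its boundary. Its preimage $F$ is connected. The arcs over a system of disjoint paths to the branch points form a spine of $F$, so $\Ga$ contains the image of $SB_n(F)$.

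Choose disjoint simple loops around the points $\varphi(p)\ne\infty$, $p\in\Si$, which leave the disc at once. The monodromy of such a loop normalizes $\Ga$. It pushes one marked point around $p$ and leaves the others alone. Attach to $F$ a band along the track of this point. Pushing an arc of $F$ which ends at this point, we get an arc in $\Ga$ which passes through the band once. By Proposition 1.4($a$), $\Ga$ contains all the arcs of the union $F'$ of $F$ and the bands. The components of $M\se F'$ are discs with at most one point of $\Si$ each. Hence every arc in $M\se\Si$ is isotopic into $F'$. \qed

\section{Punctured curves}

\noin {\bf 2.1. Notation and perturbations}

\ms

\noin For $P\in\pr^2$ let $P^*\s\pr^{2*}$ be the dual line. Given an irreducible immersed curve $C$ and a finite set $\Si\s\pr^2\se{\rm Sing}\,C$, put
$$G(C,\Si)=\pi_1\Big(\pr^{2*}\se\big(C^*\cup\bigcup_{P\in\Si}P^*\big)\Big).$$
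Let $H(C,\Si)$ be the normal subgroup generated by the meridians of $C^*$. We have a monodromy $\rho:G(C,\Si)\to B_d(M\se\Si)$. It takes a meridian of $C^*$ to an arc, and a meridian of $P^*$, $P\in C$, to a loop of one point around $P$.

By Zariski's theorems [Zar; Di, Ch. 4], the group of a hypersurface complement is generated by the loops in any transversal line, and is equal to the group of a generic plane section. Let $D_t$ be a holomorphic family of divisors in the plane. The complement of $D_0$ retracts onto a compact subset. So for small $t$ there is a homomorphism
$$\theta:\pi_1(\pr^{2*}\se D_0)\to\pi_1(\pr^{2*}\se D_t)\,.$$
Looking at a generic line, we see that the second group is generated by ${\rm Im}\,\theta$ and the groups of small discs transversal to the multiple components of $D_0$. In particular, $\theta$ is onto if $D_0$ is reduced. It is an isomorphism if the family is equisingular.

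By Severi [Se], the nodes of a plane curve can be smoothed independently of each other. By Harris [Ha], the irreducible nodal curves of degree $d$ and genus $g$ form an irreducible variety. Its closure contains the generic unions of $d$ lines. Let $V_{d,g,s}$ be the irreducible variety of pairs $(C,\Si)$, where $C$ is such a curve and $\Si$ consists of $s$ smooth points of $C$.

We say that $(d,g)$ is {\it faithful} if for every $s\ge1$ the homomorphism $\rho$ is injective for some $(C,\Si)\in V_{d,g,s}$. Since $\theta$ is onto and compatible with $\rho$, the same then holds for all nearby pairs, and hence for a generic pair.

\vs

The next lemma is essentially due to Shimada.

\vs

\noin {\bf 2.2. Lemma.} {\it Let $\bar X\to B$ be a $\pr^2$--bundle over a smooth variety with $\pi_2(B)=0$. Let $\Delta\s\bar X$ be a hypersurface which contains no fibre, and put $X=\bar X\se\Delta$. Suppose that the reduced curves $\Delta_b$ have the same degree for all $b$ outside a subvariety of codimension at least $2$. Then for generic $b$ the following sequence is exact:}
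$$1\to\pi_1(X_b)\to\pi_1(X)\to\pi_1(B)\to1\,.$$

\noin {\it Proof.} Let $X^\circ$ be the part of $X$ over a Zariski open set $B^\circ$ where $X\to B$ is locally trivial. Transport of the fibre with its base point gives an action of $\pi_1(X^\circ)$ on $\pi_1(X_b)$. We use [Shi2, Corollary 1.1]: for a submersion with non--empty irreducible fibres over a base with $\pi_2=0$, the sequence is exact once $\pi_1(X_b)$ is replaced by its largest quotient on which ${\rm Ker}\,(\pi_1(X^\circ)\to\pi_1(X))$ acts trivially.

This kernel is normally generated by the meridians of the preimages of the divisors in $B\se B^\circ$. Take a small disc transversal to such a divisor at a generic point $b_0$. Over this disc take a family of lines whose central member is transversal to $\Delta_{b_0}$. By the assumption on the degrees, these lines punctured along $\Delta$ form a trivial family, and each of them generates the group of its fibre. So a meridian given by a section of this family acts trivially. \qed

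\vs

\noin {\bf 2.3. Corollary.} {\it The pair $(4,2)$ is faithful.}

\vs

\noin {\it Proof.} Let $M$ have genus $2$, and let $\Si\s M$ have $s$ points. Consider the $\pr^2$--bundle $S^4M\to{\rm Pic}^4M$ and the open set $X=\Conf_4(M\se\Si)$. A class $b\neq2K_M$ is uniquely of the form $K_M+p+q$. If $p\ne q$, it maps $M$ onto a quartic with one node, whose dual has degree $10$. If $p=q$, the image has one cusp; then the discriminant consists of the dual curve, of degree $9$, and the line dual to the cusp. The points of $\Si$ contribute $s$ further distinct lines unless $p,q\in\Si$. Thus $\deg\Delta_b=10+s$ outside a finite set, and Lemma 2.2 applies. \qed

\vs

The following proposition is the only place where the node is used.

\vs

\noin {\bf 2.4. Proposition.} {\it Let $(d,g)$ be faithful, with $d\ge3$ and $g<{d-1\choose2}$. Let $(C,\Si)\in V_{d,g,s}$, $s\ge0$, be generic. Take a generic line $L$, a generic point $P_0\in L$ and a non--empty subset $S=\{p_1,\dots,p_k\}$ of $L\cap C$. Then
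$$\rho: H(C,\Si\cup S\cup\{P_0\})\to SB_d(M\se(\Si\cup S))$$
is an isomorphism.}

\vs

\noin {\it Proof.} Surjectivity follows from Lemma 1.5, applied to the projection from a generic point of $L$.

Put $\Pi=G(C,\Si\cup S\cup\{P_0\})$ and $L^\circ=L\se(S\cup\{P_0\})$. The map $\ell\mapsto\ell\cap L$ is the projection of the dual plane from the point $L$. It induces a homomorphism $\Pi\to\pi_1(L^\circ)$, whose kernel $N$ contains the meridians of $C^*$. We will show that $\rho$ is injective on $N$. Our map is a surjective submersion with connected fibres, so $N$ is the image of the group of a generic fibre [No, Lemma 1.5].

Let $\La$ be the group of the complement of the lines $P_0^*,p_1^*,\dots,p_k^*$ in a small ball around $L$. It is a central extension of $\pi_1(L^\circ)$ by $\gz$. It is generated by meridians $m_0,m_1,\dots,m_k$ of these lines, taken along disjoint paths in $L^\circ$. Let $J\s\La$ be generated by $m_0$ and the commutator subgroup. The central $\gz$ has homology class $m_0+\dots+m_k$, so it meets $J$ trivially. Hence the image $\bar J\s\Pi$ of $J$ satisfies $\bar J\cap N=1$.

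\ms

\noin {\it Claim. $\bar J$ centralizes $N$.}

\ms

Assume the Claim. Then $\bar J$ is normal, because $\Pi$ is generated by $N$ and the image of $\La$. Fill in the line $P_0^*$, and move $S$ slightly along $C$ to a generic set $S'$. Outside the ball this motion is equisingular. Inside it, $k$ concurrent lines become $k$ lines in general position, so that $\La$ is replaced by $\La/J$. By van Kampen's theorem, $G(C,\Si\cup S')=\Pi/\bar J$. The group $N$ embeds in this quotient, on which $\rho$ is injective by assumption. So it remains to prove the Claim.

Put $D=C^*\cup\bigcup_{P\in\Si}P^*$. Use affine coordinates $(u,v)$ in which the lines through $L$ are the lines $v={\rm const}$. The $m_j$ are loops with a large constant value of $u$, so they act on the group of a generic fibre by the braid monodromy of $D$. The line $P_0^*$ is transversal to $D$, and hence $m_0$ acts trivially on $N$.

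We must show the same for $[m_i,m_j]$, $1\le i<j\le k$. The two paths form a simple path $\gamma\s L$ from $p_i$ to $p_j$, which we may assume to avoid the other points of $L\cap C$. Modulo $m_0$, the commutator is determined up to conjugacy and inversion by the isotopy class of $\gamma$ relative to $S$. The assertion to be proved does not change if we move the generic pair $(L,P_0)$ and carry $S$ and $\gamma$ along.

Such motions realize every mapping class of $(L,L\cap C)$. Indeed, they realize all the permutations, since $C$ is irreducible. For the pure classes we may take the generic curve $C$ close to a generic union of lines $y=\alpha_ix+\beta_i$. The lines $x={\rm const}$ then trace the generic line $x\mapsto(\alpha_ix+\beta_i)_i$ in $\cz^d$. By Zariski's theorem they give every pure braid.

Let $O$ be a node of $C$. By the above, we may assume that $L$ is close to a generic line through $O$, that $p_i,p_j$ are the two points near $O$, and that $\gamma$ is the short path between them. Surround the points of $D\cap O^*$ by small disjoint discs $\omega_\nu$ in the $u$--line. There is a small disc $\delta$ in the $v$--line, containing $\gamma$, over which $D$ stays inside the tubes $\omega_\nu\times\delta$. So the braid monodromy over $\delta$ lies in the product of the braid groups of the $\omega_\nu$.

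The line $p_i^*$ is transversal to $D$ except at the point given by the tangent to $C$ at $p_i$. Hence the braid of $m_i$ lies in a single factor, and similarly for $m_j$. The two factors are different, because the two tangents at $O$ are different. Thus the two braids commute, and the Claim follows. \qed

\section{Smoothing of nodes}

\noin {\bf 3.1. The setting}

\ms

\noin Let $C_0=\{yf=0\}$ be a nodal curve which contains the line $L=\{y=0\}$. Let $C_t=\{yf+th_t=0\}$ be a deformation with $C_t$ irreducible for $t\neq0$, in which each node of $C_0$ either persists, or is smoothed and has $h_0\neq0$. By Severi's theorem we may prescribe the smoothed nodes and the values of $h_0$ at them. We take generic values. Let $S=\{p_1,\dots,p_k\}$ be the set of smoothed nodes on $L$. Let $\Si_t\s C_t$ be a finite set of smooth points varying holomorphically, with at most one point of $\Si_0$ on $L$. Put
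$$D_t=C_t^*\cup\bigcup_{P\in\Si_t}P^*.$$
The limit divisor $D_0$ consists of the duals of the non--linear components of $C_0$, the lines $P^*$ with $P\in\Si_0$, and the lines dual to the smoothed nodes, the latter counted twice.

All neighborhoods and paths are chosen first, in terms of $D_0$, and then $t\neq0$ is taken small. The {\it local group} at a point is the group of the complement of $D_t$ in such a neighborhood. A {\it geometric basis} of the group of a punctured disc consists of meridians along disjoint simple paths, ordered so that their product is the boundary loop.

\vs

\noin {\bf 3.2. Necks}

\ms

\noin Take affine coordinates $(x,y)$ centered at $p\in S$. The functions $y$ and $\eta=-f/h_t$ are local coordinates. In them $C_t$ is the {\it neck} $A_p=\{y\eta=t\}$, which $y$ maps isomorphically onto an annulus around $0$. The circle $|y|=|\eta|$ is its {\it core}.

Let a line $\ell_0$ meet $C_0$ at $p$ with multiplicity $\mu=2$ or $3$. Write the nearby lines as $x=u+vy$. By Weierstrass preparation, their $\mu$ intersection points with $C_t$ near $p$ are the roots of
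\begin{equation}\label{W}
y^\mu+c_1y^{\mu-1}+\dots+c_\mu\,,\qquad c_i=c_i(u,v,t).
\end{equation}
Putting $y=0$ shows that $c_\mu$ is $t$ times a unit. After rescaling $y$ by a unit we have $c_\mu=t$. Let $x=\psi(y)$ be the branch of $\{f=0\}$ at $p$. For $t=0$, and before the rescaling, (\ref{W}) is $y$ times the Weierstrass polynomial of $\psi(y)-u-vy$. Hence $(c_1,v,t)$ for $\mu=2$, and $(c_1,c_2,t)$ for $\mu=3$, are local coordinates in place of $(u,v,t)$.

The polynomials (\ref{W}) with $c_\mu=t\neq0$ and simple roots form a fibre of the locally trivial bundle $\Conf_\mu(\cz^*)\to\cz^*$, so their group is $SB_\mu(\cz^*)$. By weighted homogeneity, for small $t$ this remains true if the coefficients are confined to a fixed small polydisc. We obtain the following two descriptions.

\ms

(A) {\it Let $\mu=2$.} The line $p^*$ splits into two sheets $c_1=\pm2\sqrt t$ of $D_t$. The free group $E$ of a small disc transversal to $p^*$ is identified with $SB_2(A_p)$. The double covering $y\mapsto y+t/y$ maps the core onto the segment between its two branch points. So a geometric basis $(a,b)$ of $E$ consists of two arcs which cross the core once each and together form a circle around the neck. The product $ab$ is a meridian of $p^*$.

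If $p^*$ crosses one other smooth branch of the support of $D_0$ transversally at $\ell_0$, then the complement of $D_t$ is locally a product. The local group is then the direct product of $E$ and the group of a disc transversal to the other branch.

\ms

(B) {\it Let $\mu=3$}, and let $\ell_0$ be otherwise transversal to $C_0$ and disjoint from $\Si_0$. Then the local group at $\ell_0$ is identified with $SB_3(A_p)$. For $t=0$ the local group is the two--string braid group of a punctured disc on $\{f=0\}$. Its subgroup $SB_2$ is generated by meridians of the dual curve. The homomorphism $\theta$ takes it onto $SB_2$ of the half of the neck which lies away from $L$.

\ms

We turn to the point $L\in\pr^{2*}$. Let $Y$ be the part of the normalization of $C_t$, punctured at $\Si_t$, which consists of the necks $A_{p_j}$ and the piece that tends to $L$. It is diffeomorphic to $L\se(S\cup\Si_0)$. A line close to $L$ meets $Y$ in $k+1$ points, and each of its other intersection points stays in a small disc. So the monodromy of the local group $V$ at $L$ takes values in $B_{k+1}(Y)$.

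\vs

\noin {\bf 3.3. Lemma.} {\it The homomorphism $V\to B_{k+1}(Y)$ is injective, and its image contains $SB_{k+1}(Y)$.}

\vs

\noin {\it Proof.} Write $f|_L=QR$ and $h_0|_L=hR$, where $Q$ vanishes on $S$ and $R$ at the persisting nodes. Write the lines near $L$ as $y=t\la$, with $\la$ a linear form on $L$. If $\la$ stays bounded and $t\to0$, then the $k+1$ points on $Y$ tend to the zeros of $\la Q+h$.

Regard $X=\Conf_{k+1}(L\se(S\cup\Si_0))$ as an open set in the projective space of forms of degree $k+1$. Evaluation on $S$ maps $X$ to the torus $B=(\cz^*)^k/\cz^*$. The fibre $X_h$ determined by $h$ is an open set in the net spanned by $h$ and the forms $\la Q$, and these nets form a $\pr^2$--bundle over $B$. The net has no base point, and the ratio of two forms $\la Q$ is a coordinate on $L$. So it maps $L$ birationally onto an immersed curve of degree $k+1$. The complement of $X_h$ consists of the dual of this curve, of degree $2k$, the line $\{\la Q\}$, and one more line if $\Si_0$ meets $L$. Thus Lemma 2.2 applies. It shows that $\pi_1(X_h)$ is the kernel of $B_{k+1}(Y)\to\pi_1(B)$, and this kernel contains all the arcs.

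A compact deformation retract of $X_h$ avoids $D_t$ for small $t$. So the inclusion of $\pi_1(X_h)$ factors as $\pi_1(X_h)\to V\to B_{k+1}(Y)$. It suffices to show that the first arrow is onto. Let $\kappa=2k$ or $2k+1$ be the multiplicity of $D_0$ at $L$. Choose the neighborhood of $L$ to be a bidisc, with a generic vertical direction, in which $D_t$ is a $\kappa$--sheeted branched covering of the base. Then $V$ is generated by any vertical disc which meets $D_t$ in $\kappa$ distinct points. A generic vertical line of the $\la$--plane has $\kappa$ punctures in $X_h$. They persist for small $t$, and so give such a disc, whose loops come from $X_h$. \qed

\vs

\noin {\bf 3.4. Generators at the point $L$}

\ms

\noin Take a vertical disc of the bidisc which misses $L$, a base point on its boundary, and disjoint paths from there to the lines $p_j^*$, numbered as in a geometric basis. By (A), the $j$--th path gives a subgroup $E_j=\langle a_j,b_j\rangle$ of $V$. Put $m_j=a_jb_j$. The marked points in $Y$ are a point $q_0$ on the side of $L$, and points $q_j\in A_{p_j}$ beyond the cores. The map $\ell\mapsto\ell\cap L$ embeds our disc in $L$. The arcs $a_j$ and $b_j$ run from $q_0$ along the image of the $j$--th path, cross the core of $A_{p_j}$ once and end at $q_j$. They leave $q_0$ in the cyclic order $a_1,b_1,\dots,a_k,b_k$. We will use the following rule.

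\ms

(T) {\it Let three arcs $x,y,z$ have only the end $q_0$ in common and leave it in this cyclic order. Then $yzy^{-1}$ is the arc which follows $y$ and $z$ through the sector not containing $x$. In particular, it commutes with $x$.}

\ms

\noin To check the convention, take $x=\sigma_1$, $y=\sigma_1^{-1}\sigma_2\sigma_1$ and $z=\sigma_1^{-1}\sigma_2^{-1}\sigma_3\sigma_2\sigma_1$ in a disc. Then $x^2y^2z^2$ is the loop of the first point around the others, and $yzy^{-1}=\sigma_3$.

\section{Proof of Theorem 0.2($a$), ($b$)}

\noin {\bf 4.1. Proposition.} {\it Let $(d,g)$ be faithful, with $d\ge4$ and $g<{d-1\choose2}$. Then $(d+1,\,g+k-1)$ is faithful for $k=1,\dots,d$.}

\vs

\noin {\it Proof.} Fix $s\ge1$, and take $C,\Si,L,S,P_0$ as in Proposition 2.4, with $|\Si|=s-1$ and $|S|=k$. Apply Section 3 to $C_0=C\cup L$ and $\Si_0=\Si\cup\{P_0\}$, smoothing exactly the nodes in $S$. Then $(C_t,\Si_t)\in V_{d+1,\,g+k-1,\,s}$. Put
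$$\Pi=G(C,\Si_0\cup S),\qquad H=H(C,\Si_0\cup S),\qquad \Pi'=G(C_t,\Si_t).$$
We have $\theta:\Pi\to\Pi'$, and we must show that the monodromy $\rho'$ of $\Pi'$ is injective. We keep the notation $E_j,a_j,b_j$ of 3.4 for the images in $\Pi'$.

Let $F'$ be the normalization of $C_t$ punctured at $\Si_t$. The cores cut $F'$ into two pieces. One is $F_0\cong M\se(\Si\cup S)$, with marked points $q_1,\dots,q_d$. The other is a copy of $L^\circ$, with marked point $q_0$. Along an element of $H$ the point $q_0$ describes a contractible loop. So Proposition 2.4 gives a homomorphism
$$\phi_0=\theta\circ(\rho|_H)^{-1}:SB_d(F_0)\to\Pi'$$
such that $\rho'\phi_0$ is induced by the inclusion $F_0\s F'$.

\ms

\noin {\it Step 1. For each $j$ the following hold in $\Pi'$:

($\alpha$) $a_j$ commutes with the image of $SB_{d-1}(F_0\se a_j)$ under $\phi_0$;

($\beta$) $a_j$ braids with $\phi_0(z)$ for some arc $z\s F_0$ adjacent to $a_j$ at $q_j$;

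($\gamma$) $b_j$ lies in the group generated by $a_j$ and $\theta(H)$.}

\ms

By genericity, the line $p_j^*$ meets the rest of $D_0$ at $L$, at one point of simple tangency with $C^*$, and at transversal crossings. Remove small discs around these points from $p_j^*$, and take a thin tube around what is left. Let $T_j$ be its boundary circle bundle, joined to the base point by the path of 3.4. By (A), the complement of $D_t$ in the tube is a bundle of twice punctured discs. So transport along a path in $T_j$ takes $E_j$ to the group of the transversal disc at the end of the path, and takes geometric bases to geometric bases. In particular, the image of $\pi_1(T_j)$ normalizes $E_j$.

At a crossing with $C^*$ the bundle $T_j$ contains a meridian of $C^*$. Join it to the base point by any path in $T_j$. This gives an element of $H$ whose image commutes with $E_j$, by (A). For $\ell\in T_j$ one point of $\ell\cap C$ stays next to $p_j$, while the other $d-1$ points follow a fibre of the projection of $C$ from $p_j$. This projection satisfies the assumptions of Lemma 1.5, with the punctures $\Si\cup S$ and with $L$ as the fibre over $\infty$. Here we use $d-1\ge3$. Hence the monodromies of these elements of $H$ generate the simple braid group of the $d-1$ points. This proves ($\alpha$).

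Now move the base point along $T_j$ into the neighborhood of the tangency point. During this motion $q_0$ and $q_j$ stay in the neck, and no point crosses a core. So it is enough to verify ($\beta$) and ($\gamma$) there. By (B), the local group is $SB_3(A_{p_j})$, and the arcs of the half neck $A_{p_j}\cap F_0$ come from $H$. Any such arc adjacent to $a_j$ braids with it. By Proposition 1.4($a$), these arcs and $a_j$ generate the local group, which contains $b_j$.

\ms

\noin {\it Step 2. $\rho'$ is injective on the group $\Ga$ generated by $\theta(H)$ and $a_1,\dots,a_k$.}

\ms

Let $F_j$ be a regular neighborhood of $F_0\cup a_1\cup\dots\cup a_j$. Using Proposition 1.4($b$), we extend $\phi_0$ successively to homomorphisms $\phi_j:SB_{d+1}(F_j)\to\Pi'$ which send the arc $a_j$ to the element $a_j$. For $j=1$ the required conditions are ($\alpha$) and ($\beta$).

Let $j\ge2$. Condition (ii) at $q_j$ is ($\beta$). At $q_0$ it holds with the arc $a_1$, by Lemma 3.3. To check (i), note that $F_{j-1}\se a_j$ is a regular neighborhood of the union of $F_0\se a_j$ and the arcs $a_ia_{i+1}a_i^{-1}$, $1\le i\le j-2$. It has $d-1\ge3$ marked points. By Proposition 1.4($a$), its simple braid group is generated by these arcs and $SB_{d-1}(F_0\se a_j)$. The element $a_j$ commutes with the former by (T) and Lemma 3.3, and with the latter by ($\alpha$).

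The complement of $F_k$ in $F'$ is a disc punctured at $P_0$, so that $SB_{d+1}(F_k)=SB_{d+1}(F')$. The composition $\rho'\phi_k$ is the identity on generators, and ${\rm Im}\,\phi_k=\Ga$. This gives Step 2.

\ms

\noin {\it Step 3. $\Ga$ is normal in $\Pi'$.}

\ms

By ($\gamma$), $\Ga$ contains all the $E_j$. The arcs $a_j,b_j$ form a spine of $Y$, so they generate $SB_{k+1}(Y)$; for $k=1$ use (A). Let $\La$ be the group at the point $L$ from the proof of Proposition 2.4. It maps to $\Pi'$ through $V$, and so by Lemma 3.3 it normalizes $\langle E_1,\dots,E_k\rangle$.

The quotient $\Pi/H$ is the group of the complement of the lines $P^*$, $P\in\Si_0\cup S$. For $P\in\Si$ the line $P^*$ is transversal to the rest of this arrangement. Hence its meridian is central, and lies in the image of $\pi_1(T_j)$. The quotient by these meridians is generated by $\La$. So for each $j$ we have $\Pi=H\cdot\La\cdot\pi_1(T_j)$, where we identify groups with their images. It follows that every $\theta(\Pi)$--conjugate of $E_j$ lies in $\Ga$. Thus $\Ga$ is normalized by $\theta(\Pi)$ and by the $E_j$. By 2.1, these groups generate $\Pi'$.

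\ms

The curve $C_t^*$ is irreducible and $a_1$ is one of its meridians. So Step 3 gives $H(C_t,\Si_t)\s\Ga$. No three points of $\Si_t$ are collinear, and hence $\Pi'/H(C_t,\Si_t)=\gz^s/(1,\dots,1)$. The monodromy embeds this group in $H_1(F')$. Therefore ${\rm Ker}\,\rho'\s\Ga$, and Step 2 completes the proof. \qed

\vs

\noin {\bf 4.2.} {\it Proof of Theorem 0.2(a), (b).} Part ($a$) is Lemma 1.5 for a generic projection of $C$, with $\Si=\emptyset$.

For ($b$) recall that the immersed curves of given degree and genus form a smooth variety with a simultaneous normalization, in which the nodal curves are dense [DeOrZa, Theorem 2.1]. Their duals have constant degree $2d+2g-2$. If $C^*$ is maximal cuspidal, then the family of duals is equisingular near $C$. Indeed, simple flexes of $C$ and transversal double points of $C^*$ persist, and the genus formula leaves no room for other singularities. By 2.1 it is therefore enough to find, for each $(d,g)$ in question, one nodal curve for which $\rho$ is injective.

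For $g\le1$ the argument is classical. Take a generic net in a complete linear system of degree $d$ on $M$. By Zariski's theorem, $G(C)$ is the group of a fibre of $\Conf_d(M)\to{\rm Pic}^dM$. For $g=0$ the base is a point. For $g=1$ the map is locally trivial, by translations, and the base is aspherical. So $\rho$ is injective in both cases.

Let $2\le g<{d-1\choose2}$. Since ${d-1\choose2}+(d-1)={d\choose2}$, Corollary 2.3 and Proposition 4.1 show by induction on $d$ that all such pairs $(d,g)$ are faithful. Take a generic pair $(C,\{P\})$. The complement of one line is simply connected, so $G(C,\{P\})=H(C,\{P\})$. By faithfulness and Lemma 1.5, $\rho$ identifies this group with $SB_d(M\se P)$. The group $G(C)$ is its quotient by the normal closure of a loop $m$ of one point around $P$.

The braids of the other $d-1$ points commute with $m$ and map onto $H_1(M\se P)=H_1(M)$. So this normal closure is the same as the one taken in $B_d(M\se P)$, which is the kernel of $B_d(M\se P)\to B_d(M)$. Hence $G(C)=SB_d(M)$. \qed

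\section{Smooth curves and a nodal sextic}

Let $d\ge4$. Choose lines $L_i=\{l_i=0\}$ which, as points of the dual plane, are $(u,v)=(v_i^2,v_i)$ with generic real $0<v_1\ll\dots\ll v_d$. Put $C_t=\{l_1\cdots l_d+th=0\}$ with $h$ generic, and $\Si_t=\emptyset$. For small $t\ne0$ this is a generic curve of degree $d$. The divisor $D_0$ consists of the doubled lines $\ell_{ij}$ joining $L_i$ to $L_j$. Apart from the $L_i$, these lines have only double points. The local group at $L_i$ is generated by meridians. So by Lemma 3.3 it is $SB_{k+1}(Y)$, where $Y$ is a sphere with $k=d-1$ holes.

\vs

\noin {\bf 5.1. Lemma.} {\it Let $k\ge3$. In the notation of 3.4, put $R_j=\{a_jb_ja_j^{-1},\,a_j,\,b_j\}$. The group $SB_{k+1}(Y)$ is generated by the $a_j,b_j$, with the defining relations}
\begin{eqnarray}
xyx=yxy && (x\in R_i,\ y\in R_j,\ i<j),\label{r1}\\
{[x,\,yzy^{-1}]}=1 && (x\in R_i,\ y\in R_j,\ z\in R_l,\ i<j<l),\label{r2}\\
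m_1\cdots m_k\,b_k=a_k\,m_1\cdots m_k && (m_j=a_jb_j).\label{r3}
\end{eqnarray}

\noin {\it Proof.} Relations (\ref{r1}) and (\ref{r2}) hold by 1.1 and (T); they are relations of Sergiescu's type [Ser]. Next, $m_j=\alpha_j\beta_j$, where $\alpha_j$ pushes $q_0$ and $\beta_j$ pushes $q_j$ once around the $j$--th neck. The $\beta_j$ commute with each other and with the $\alpha_i$, and $\alpha_1\cdots\alpha_k=1$. So $m_1\cdots m_k$ normalizes $E_j$ and acts on it as $\beta_j$ does. The arcs of $E_j$ which cross the core once form a sequence $\dots,a_jb_ja_j^{-1},a_j,b_j,\dots$, indexed by their twisting around the neck. Each of $\alpha_j,\beta_j$ shifts it by one step, and their product takes $b_j$ to $a_jb_ja_j^{-1}$. Hence $\beta_j$ takes $b_j$ to $a_j$, which gives (\ref{r3}).

Let $\Ga$ be the group with this presentation. By (\ref{r3}), the generator $b_k$ is redundant. Modulo (\ref{r1}), relation (\ref{r2}) is invariant under cyclic permutations of $x,y,z$. The arcs $a_1,\dots,a_k,b_1,\dots,b_{k-1}$ form a spine of $Y$. We construct the inverse map $SB_{k+1}(Y)\to\Ga$ by adding them in this order. We start from the Artin group $\langle a_1,a_2\rangle$ and use Proposition 1.4($b$).

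Let $x$ be the arc to be added. The surface built so far, slit along $x$, has a spine made of arcs $yzy^{-1}$, where $y,z$ are earlier arcs and $x,y,z$ are as in (T). These arcs generate its simple braid group. Indeed, if there are only two marked points, then the slit surface is a disc or an annulus, and (A) applies. So (i) follows from (\ref{r2}). Condition (ii) at $q_0$ is (\ref{r1}). For $x=b_j$ and the end $q_j$, use the arc $a_ia_ja_i^{-1}=a_j^{-1}a_ia_j$ with $i\ne j$. It braids with $b_j$ because $a_i$ braids with $a_jb_ja_j^{-1}$. \qed

\vs

\noin {\bf 5.2. Theorem.} {\it Let $C$ be smooth of degree $d\ge4$, with $C^*$ maximal cuspidal. Then $G(C)$ has generators $a_{ij}=a_{ji}$ and $b_{ij}=b_{ji}$, $1\le i<j\le d$, and the following defining relations, where $m_{ij}=a_{ij}b_{ij}$ and $E_{ij}=\langle a_{ij},b_{ij}\rangle$.

\noin (i) For each $i$, the $d-1$ pairs $(a_{ij},b_{ij})$, taken in the order $j=i+1,\dots,d,\ i-1,\dots,1$, satisfy (\ref{r1})--(\ref{r3}).

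\noin (ii) For $i<j<k<l$,
$$[E_{ik},E_{jl}]=[E_{ij},E_{kl}]=[m_{jl}E_{il}m_{jl}^{-1},\,E_{jk}]=1.$$

\noin (iii) $w_{d-1}\cdots w_2w_1=1$, where $w_i=m_{i,i+1}\cdots m_{id}$.}

\vs

\noin {\it Proof.} As in 4.2, we may take $C=C_t$. Apply the Zariski--van Kampen theorem to the projection $(u,v)\mapsto v$. The critical values of $D_t$ cluster at the singular points of the arrangement. So $G(C)$ is the group of a vertical line modulo the relations of the local groups and the relation at infinity.

We read these off the real picture, as in [Ra]. Take the base point with $|{\rm Im}\,u|$ large, on the side for which the straight meridians in a real vertical line form a geometric basis in the order of increasing $u$. Each segment of the real picture carries a group $E$ as in (A) and a meridian $m$. Pass a singular point from left to right, along a suitable half circle in the $v$--line. The consecutive groups $E_1,\dots,E_r$ through it are replaced by $E'_r,\dots,E'_1$, where
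\begin{equation}\label{ht}
E'_\nu=(m_1\cdots m_{\nu-1})\,E_\nu\,(m_1\cdots m_{\nu-1})^{-1},
\end{equation}
and likewise for the meridians. At a double point the local relations say that the two groups commute, so they pass through unchanged. Thus $\ell_{ij}$, $i<j$, carries three groups: $E^-_{ij}$ to the left of $L_i$, $E_{ij}$ between $L_i$ and $L_j$, and $E^+_{ij}$ to the right of $L_j$. Let $(a_{ij},b_{ij})$ be a geometric basis of the middle one.

On the left of $L_i$ we see the sequence $E^-_{id},\dots,E^-_{i,i+1},E_{i-1,i},\dots,E_{1i}$. By (\ref{ht}),
\begin{equation}\label{minus}
E^-_{ij}=w^{-1}E_{ij}w,\qquad w=m^-_{id}\cdots m^-_{i,j+1}=m_{i,j+1}\cdots m_{id}\,.
\end{equation}
Applying (\ref{ht}) to the first $d-i$ terms only gives another system of disjoint paths, with the order stated in (i). So by Lemma 5.1 the local relations at $L_i$ are (i). As seen in the proof of that lemma, the product of all the meridians at $L_i$ normalizes each group on the right of $L_i$. Hence (\ref{ht}) also gives
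\begin{equation}\label{plus}
E^+_{hi}=w^{-1}E_{hi}w,\qquad w=m_{h-1,i}\cdots m_{1i}\qquad(h<i).
\end{equation}
We use (\ref{minus}) and (\ref{plus}) to eliminate the groups $E^\pm$.

For $i<j<k<l$ the three double points give
$$[E_{ik},E_{jl}]=[E^+_{ij},E^-_{kl}]=[E^-_{il},E^-_{jk}]=1.$$
Formulas (\ref{minus}) and (\ref{plus}) are triangular. So for fixed $i\le k$ the groups $E^-_{il}$, $l>k$, generate the same subgroup as the $E_{il}$, $l>k$. For fixed $j$ the groups $E^+_{ij}$, $i<j$, generate the same subgroup as the $E_{ij}$, $i<j$. Thus the second family of relations is equivalent to $[E_{ij},E_{kl}]=1$, and the third to $[E_{il},E^-_{jk}]=1$.

For fixed $j<l$ we have
$$\langle E^-_{jk}: j<k<l\rangle=w^{-1}\langle E_{jk}: j<k<l\rangle\, w,\qquad w=m_{jl}m_{j,l+1}\cdots m_{jd}\,.$$
By the first family, $E_{il}$ commutes with all the factors of $w$ except $m_{jl}$. This gives (ii).

Finally, far to the left the relation at infinity is $\prod m^-_{ij}=1$. The factors are ordered by decreasing $j$, and for equal $j$ by decreasing $i$. Since $[m^-_{il},m^-_{jk}]=1$ for $i<j<k<l$, we may order them first by decreasing $i$ and then by decreasing $j$. By (\ref{minus}) this is (iii). \qed

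\vs

\noin {\bf 5.3.} {\it Proof of Theorem 0.2(c).} It remains to treat the kernel. For any smooth $C$ the group $G(C)$ maps onto the group of a nearby generic curve, compatibly with $\rho$. So the kernel maps onto the kernel, and we may take $C=C_t$.

Let $W=\pr^{2*}\se D_0$. On $\pi_1(W)$ the homomorphism $\rho\theta$ factors through $\prod_i\pi_1(L_i\se{\rm Sing}\,C_0)$. A meridian $m_{ij}$ of $\ell_{ij}$ is trivial in all the factors except the $i$--th and the $j$--th. Hence
$$\theta([m_{12},\,w\,m_{34}\,w^{-1}])\in{\rm Ker}\,\rho\qquad\mbox{for all }w\in\pi_1(W).$$
Consider the subgroup of $G(C)$ formed by the loops which do not permute the points of $\ell\cap C$. It contains ${\rm Ker}\,\rho$. Since $C$ is smooth, the cross--ratio on $\ell$ of the first four points defines a homomorphism $\chi$ from this subgroup to the free group $\pi_1(\pr^1\se\{0,1,\infty\})$. We saw in the proof of Proposition 2.4 that $\pi_1(W)$ realizes all the pure braids on $\ell$, so $\chi\theta$ is onto. It takes $m_{12}$ and $m_{34}$ to loops around a puncture. For a suitable $w$ the above commutator therefore has non--trivial image. Thus $\chi({\rm Ker}\,\rho)$ is a non--trivial normal subgroup of a free group of rank two, and so it is free and non--abelian. \qed

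\vs

\noin {\bf 5.4. Example.} Klein's icosahedral curve $K$ is an irreducible $A_5$--invariant plane curve of degree $10$. Its singularities are six points of type $(x^2-y^3)(x^3-y^2)=0$; see [DoFaLo, Sect. 5]. Each has $\delta$--invariant $6$, so $K$ is rational. Its dual $C$ has degree $2\cdot10-2-12=6$, and it is immersed because $10=2\cdot6-2$. The $\delta$--invariants of $C$ add up to $10$, while the orbits of $A_5$ in the plane have $6$, $10$ or at least $12$ points. Hence $C$ has ten nodes. This is Winger's rational sextic (cf. [Do]).

We use a theorem of Hirzebruch ([Hi]; see also [MePe]). The double covering of the complement of the six points, branched along $K$, is the quotient of the product of two upper half planes by the principal congruence subgroup $\Ga$ of level $\sqrt5$ in the Hilbert modular group of ${\mathbb Q}(\sqrt5)$. This subgroup acts freely. So the quotient of $G(C)$ by the squares of the meridians contains the infinite group $\Ga$ with index two. The quotient of $SB_6(\pr^1)=B_6(\pr^1)$ by the squares of the arcs is the symmetric group $S_6$. Therefore $\rho$ is not injective for this nodal curve.

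\vs

\begin{center} {\LARGE References} \end{center}

{\footnotesize

\noin [BaSa] I. Banerjee, N. Salter. {\sl Monodromy and vanishing cycles for complete intersection curves}, arXiv:2408.06479

\noin [BeGo] P. Bellingeri, E. Godelle. {\sl Positive presentations of surface braid groups}, J. Knot Theory Ramifications 16 (2007), 1219--1233

\noin [DeOrZa] G. Dethloff, S. Orevkov, M. Zaidenberg. {\sl Plane curves with a big fundamental group of the complement}, arXiv:alg-geom/9607006

\noin [Di] A. Dimca. {\sl Singularities and topology of hypersurfaces}, Springer, 1992

\noin [Do] I. Dolgachev. {\sl Quartic surfaces with icosahedral symmetry}, arXiv:1604.02567

\noin [DoFaLo] I. Dolgachev, B. Farb, E. Looijenga. {\sl Geometry of the Wiman--Edge pencil, I: algebro--geometric aspects}, European J. Math. 4 (2018), 879--930

\noin [DoLib] I. Dolgachev, A. Libgober. {\sl On the fundamental group of the complement to a discriminant variety}, Lecture Notes in Math. 862, Springer, 1981, 1--25

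\noin [Ha] J. Harris. {\sl On the Severi problem}, Invent. Math. 84 (1986), 445--461

\noin [Hi] F. Hirzebruch. {\sl The ring of Hilbert modular forms for real quadratic fields of small discriminant}, Lecture Notes in Math. 627, Springer, 1977, 287--323

\noin [Ka] J. Kaneko. {\sl On the fundamental group of the complement to a maximal cuspidal plane curve}, Mem. Fac. Sci. Kyushu Univ. Ser. A 39 (1985), 133--146

\noin [KePe] R. Kent, D. Peifer. {\sl A geometric and algebraic description of annular braid groups}, Internat. J. Algebra Comput. 12 (2002), 85--97

\noin [KuShi] Vik. S. Kulikov, I. Shimada. {\sl On the fundamental group of complements to the dual hypersurfaces of projective curves}, Preprint MPI 96-32, Bonn, 1996

\noin [LiLiSu] J. Li, Y. Li, H.-Y. Sun. {\sl Symplectic isotopy of nodal plane curves and fillings of transverse links}, arXiv:2612.45384

\noin [MePe] L. G. Mendes, J. V. Pereira. {\sl Hilbert modular foliations on the projective plane}, Comment. Math. Helv. 80 (2005), 243--291

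\noin [MoTe] B. Moishezon, M. Teicher. {\sl Braid group technique in complex geometry, II: from arrangements of lines and conics to cuspidal curves}, Lecture Notes in Math. 1479, Springer, 1991, 131--180

\noin [No] M. V. Nori. {\sl Zariski's conjecture and related problems}, Ann. Sci. \'Ec. Norm. Sup. 16 (1983), 305--344

\noin [QiZh] Y. Qiu, Y. Zhou. {\sl Finite presentations for spherical/braid twist groups from decorated marked surfaces}, arXiv:1703.10053

\noin [Ra] R. Randell. {\sl The fundamental group of the complement of a union of complex hyperplanes}, Invent. Math. 69 (1982), 103--108; correction, ibid. 80 (1985), 467--468

\noin [Sa] N. Salter. {\sl On the topology of some linear systems of hyperelliptic curves in Hirzebruch surfaces}, arXiv:2611.14386

\noin [Se] F. Severi. {\sl Vorlesungen \"uber algebraische Geometrie}, Teubner, 1921

\noin [Ser] V. Sergiescu. {\sl Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. 214 (1993), 477--490

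\noin [Shi1] I. Shimada. {\sl Fundamental groups of algebraic fiber spaces}, Comment. Math. Helv. 78 (2003), 335--362

\noin [Shi2] I. Shimada. {\sl Generalized Zariski--van Kampen theorem and its application to Grassmannian dual varieties}, Internat. J. Math. 21 (2010), 591--637; arXiv:0906.1074

\noin [Zar] O. Zariski. {\sl Collected Papers}, Vol. III, MIT Press, 1978

}

\end{document}
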